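\documentclass[11pt,a4paper]{article}
\usepackage[width=14.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\el}{\mathrm{e}}
\newcommand{\ma}{\mathrm{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Rg}{Rg}

\begin{document}

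\title{The Factorization Method for Electromagnetic Scattering from Perfect Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reconstruction of a perfectly conducting obstacle from electromagnetic far field data at one frequency. Kirsch's factorization method solves the corresponding problem for acoustic obstacles and for dielectrics. Its justification for perfect conductors has been an open problem, because the electric and the magnetic energy enter the far field operator $F$ with opposite signs. We prove generalized G\r{a}rding inequalities in which this defect is repaired by operators that act on the incident densities. Two results follow. For obstacles that are star-shaped with respect to a ball, the $(F^*F)^{1/4}$-method holds in its original form. For every Lipschitz obstacle with connected exterior, the method holds for a scalar operator formed from two polarization traces of the data. The second result is valid at every wave number, interior eigenvalues included, and for limited aperture.
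\end{abstract}

\section{Introduction}

A metallic body that is illuminated by radar or microwaves behaves, to a good approximation, as a perfect conductor. We are concerned with the inverse problem of finding such a body $D\subset\R^3$ from the far fields that it scatters at one fixed frequency. Outside the obstacle the total field obeys
\[
  \curl E-\ii kH=0,\qquad \curl H+\ii kE=0,\qquad k>0,
\]
and the tangential part of $E$ vanishes on $\partial D$. The data form the kernel of the far field operator $F$.

For sound-soft and sound-hard obstacles, Kirsch~\cite{K98} showed that a point $z$ lies in the obstacle exactly when the far field of a point source at $z$ belongs to the range of $(F^*F)^{1/4}$, provided that $k^2$ is not an interior eigenvalue. His proof, and the proof of the later $F_\#$-variant~\cite{KG}, start from a factorization $F=\cH^*T\cH$ in which $T$ is sign-definite up to a compact operator. For a perfect conductor this hypothesis is false. The principal part of $T$ is the electric minus the magnetic energy, and each sign occurs on a subspace of infinite dimension.

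We justify the factorization method for perfect conductors in two forms. If $D$ is star-shaped with respect to some ball and $k$ is not a Maxwell eigenvalue, then Kirsch's criterion is true for $F$ itself (Theorem~\ref{th:star}). For an arbitrary Lipschitz obstacle with connected exterior, the same criterion is true for a scalar integral operator whose kernel is obtained by summing the data over polarizations (Theorem~\ref{th:general}). This second criterion uses no information on the shape, the topology or the number of components of $D$, and it has no exceptional wave numbers.

The guiding idea is taken from Lechleiter and Nguyen~\cite{LN}, who treat a strongly singular volume integral equation with a possibly negative contrast. They insert the sign of the contrast into the test function, identify the singular part of the operator with the energy of a potential, and compare this energy with the field in the scatterer by means of an extension operator. The outcome is a generalized G\r{a}rding inequality, that is, $T$-coercivity in the sense of~\cite{BCZ}. We take the same three steps for the middle operator $T$. The inverse problem adds a constraint: the change of the test function must be induced by a bounded operator on the incident densities, since otherwise it says nothing about $F$. For this reason the known $T$-coercivity of the electric field integral operator, which rests on a Hodge decomposition on $\partial D$ (see~\cite{BCS}), does not suffice. We use the splitting into electric and magnetic multipoles for star-shaped obstacles, and Hertz potentials in general.

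For Maxwell's equations the factorization method has been established for penetrable media, see~\cite{K04} and~\cite[Chapter~5]{KG}. The perfect conductor is a long-standing gap in the theory, compare~\cite{CC,CCM,KG}. For a ball one can use separation of variables, see~\cite{CFH}. For other conductors one has the linear sampling method~\cite{CCM,CK}, whose theory concerns approximate solutions of the far field equation and gives no range criterion. Indefinite middle operators also occur in acoustics, where they have been handled, for instance, under a sign condition at the boundary~\cite{LL} or with a priori information on the location of the scatterers~\cite{KG,Fu}.

The step from the G\r{a}rding inequalities to the range criteria is an abstract range identity (Theorem~\ref{th:range}), which needs neither normality nor a definite principal part. Its proof uses the triangular factorization technique of Gohberg and Krein~\cite{GK}. The requirement that a sign operator be bounded in two norms at once goes back to \'Curgus' work on Krein spaces~\cite{Cu}. As far as we know, Theorems~\ref{th:star} and~\ref{th:general} are the first justifications of the factorization method for perfect conductors other than balls. We do not decide whether the criterion for the unmodified operator $F$ remains true for obstacles that are not star-shaped. For those, our result concerns the scalar operator.

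Section~\ref{se:setting} introduces the scattering problem and the data operators, and Section~\ref{se:volume} expresses the middle operator by volume integrals. The range identity is the subject of Section~\ref{se:range}. Sections~\ref{se:star} and~\ref{se:general} contain the G\r{a}rding inequalities and the two characterizations of $D$. Standard material on singular values and on point sources is collected in two appendices.

\emph{Notation:} Inner products $(\cdot,\cdot)$ are linear in the first argument, and $a\cdot b=\sum_j a_jb_j$. The vectors $e_1,e_2,e_3$ are the standard basis, $B_r$ is the open ball of radius $r$ about the origin, and $L^2_t(\Sp)$ is the space of tangential $L^2$-fields on the unit sphere. Hilbert spaces are complex and separable, and $\Rg$ denotes the range. For nonnegative self-adjoint operators, $P\asymp Q$ means $cQ\le P\le CQ$ with constants $c,C>0$. We write $\cS$ for the class of compact operators whose singular values satisfy $s_n=O(n^{-\delta})$ for some $\delta>0$, see Appendix~\ref{se:schatten}.

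\section{Problem Setting}
\label{se:setting}

Throughout, $k>0$ is fixed and $D\subset\R^3$ is a nonempty bounded open set with Lipschitz boundary and exterior unit normal $\nu$. The set $D$ may have several components, but $\R^3\setminus\ol D$ is assumed to be connected. A solution of Maxwell's equations
\begin{equation}
\label{eq:maxwell}
  \curl E-\ii kH=0,\qquad \curl H+\ii kE=0
\end{equation}
in $\R^3\setminus\ol D$ is called radiating if $H\times x-|x|E\to0$ uniformly as $|x|\to\infty$. Its Cartesian components are then radiating solutions of the Helmholtz equation, and
\[
  E(x)=\Phi(x)\big[E^\infty(\hat x)+O(|x|^{-1})\big],
  \qquad \Phi(x):=\frac{e^{\ii k|x|}}{4\pi|x|},\quad \hat x:=\frac{x}{|x|}.
\]
The far field $E^\infty$ is tangential, and $H$ has the far field $\hat x\times E^\infty$. By Rellich's lemma, $E^\infty=0$ implies $E=0$ in $\R^3\setminus\ol D$, see~\cite{CK}.

We use the well-posedness of the exterior problem in the following form, see~\cite[Chapter~5]{KH} or~\cite[Chapter~10]{Mo}. For every $E_0\in H(\curl,D)$ there is exactly one radiating solution with $E,H\in H(\curl,B_r\setminus\ol D)$ for all large $r$ and $\nu\times E=\nu\times E_0$ on $\partial D$. Its norms in these spaces are bounded by $C_r\|E_0\|_{H(\curl,D)}$. We call $k$ a Maxwell eigenvalue if~\eqref{eq:maxwell} has a nontrivial square integrable solution in $D$ with $\nu\times E=0$ on $\partial D$.

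An incident field $E^i$ produces the radiating scattered field $E^s$ with $\nu\times E^s=-\nu\times E^i$ on $\partial D$. For the plane wave $E^i(x)=(p-(p\cdot d)d)e^{\ii kx\cdot d}$, where $d\in\Sp$ and $p\in\C^3$, we write the far field of $E^s$ as $\mathbb E(\hat x,d)p$ with a $3\times3$ matrix $\mathbb E(\hat x,d)$. The far field operator is the compact operator
\[
  F:L^2_t(\Sp)\to L^2_t(\Sp),\qquad
  (Fg)(\hat x)=\int_{\Sp}\mathbb E(\hat x,d)g(d)\dd s(d).
\]
By superposition, $Fg$ is the scattered far field for the incident Herglotz pair
\[
  E_g(x)=\int_{\Sp}g(d)e^{\ii kx\cdot d}\dd s(d),\qquad
  H_g(x)=\int_{\Sp}d\times g(d)\,e^{\ii kx\cdot d}\dd s(d).
\]
For a scalar density $\varphi$ we put $v_\varphi(x)=\int_{\Sp}\varphi(d)e^{\ii kx\cdot d}\dd s(d)$.

The electric and the magnetic polarization trace of the data are
\[
  n_\el(\hat x,d)=\sum_{j=1}^3e_j\cdot\mathbb E(\hat x,d)e_j,\qquad
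  n_\ma(\hat x,d)=\sum_{j=1}^3(\hat x\times e_j)\cdot\mathbb E(\hat x,d)(d\times e_j).
\]
Fix a nonempty relatively open aperture $\Sigma\subset\Sp$, for instance $\Sigma=\Sp$. Let $N_\el$ and $N_\ma$ be the integral operators on $L^2(\Sigma)$ with kernels $n_\el$ and $n_\ma$, and set
\begin{equation}
\label{eq:N}
  N:=N_\el-N_\ma^*,\qquad
  (N\varphi)(\hat x)=\int_\Sigma\big[n_\el(\hat x,d)-\ol{n_\ma(d,\hat x)}\big]\varphi(d)\dd s(d).
\end{equation}
The test functions for a sampling point $z\in\R^3$ are
\[
  \phi_z(\hat x)=e^{-\ii k\hat x\cdot z},\qquad
  \phi_{z,p}(\hat x)=\big(p-(p\cdot\hat x)\hat x\big)e^{-\ii k\hat x\cdot z},
  \quad p\in\C^3\setminus\{0\}.
\]

\section{Volume Integral Formulation}
\label{se:volume}

We first factorize $F$ through the space
\[
  X:=\big\{U=(E,H)\in L^2(D,\C^3)^2:\ (E,H)\text{ solves~\eqref{eq:maxwell} in }D\big\},
\]
which is a Hilbert space for the $L^2$-norm. We write $P_EU=E$ and $P_HU=H$. The Herglotz operator
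\[
  \cH:L^2_t(\Sp)\to X,\qquad \cH g=(E_g,H_g)|_D,
\]
is compact and injective.

For $U=(E,H)\in X$, let $(\tilde E,\tilde H)$ be equal to $(E,H)$ in $D$, and equal in $\R^3\setminus\ol D$ to the radiating solution with boundary data $\nu\times E$. The tangential trace of $\tilde E$ does not jump, so that
\begin{equation}
\label{eq:tilde}
  \curl\tilde E=\ii k\tilde H\ \text{ and }\ \div\tilde H=0\quad\text{in }\R^3,
  \qquad \curl\tilde H=-\ii k\tilde E\quad\text{in }\R^3\setminus\partial D.
\end{equation}
Choose $R$ with $\ol D\subset B_R$ and a real radial function $\eta\in C_0^\infty(B_{2R})$ with $\eta=1$ on $B_R$, and put $\chi=\eta^2$. We define bounded operators $\cE,\cM:X\to L^2(\R^3,\C^3)$ by
\[
  \cE U=\eta\tilde E,\qquad \cM U=\eta\tilde H,
\]
and a bounded operator $T:X\to X$ by
\begin{equation}
\label{eq:T}
  (TU,U')=k^2\int_{\R^3}\chi\big[\tilde E\cdot\ol{\tilde E'}-\tilde H\cdot\ol{\tilde H'}\big]\dd x
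  -\ii k\int_{\R^3}\tilde H\cdot\big(\nabla\chi\times\ol{\tilde E'}\big)\dd x .
\end{equation}
The last integral extends only over the shell $\Omega=B_{2R}\setminus\ol{B_R}$. By interior regularity, $U\mapsto\tilde H|_\Omega$ is bounded from $X$ into $H^1(\Omega,\C^3)$, hence of class $\cS$ as a map into $L^2(\Omega,\C^3)$. Since moreover $\eta=1$ on $D$, we have
\begin{equation}
\label{eq:principal}
  T-k^2(\cE^*\cE-\cM^*\cM)\in\cS,\qquad
  \|\cE U\|\ge\|P_EU\|,\qquad \|\cM U\|\ge\|P_HU\|.
\end{equation}

\begin{lemma}
\label{le:factor}
The far field operator satisfies $F=\cH^*T\cH$.
\end{lemma}

\begin{proof}
Let $U=\cH g$ and $U'=\cH g'$. The scattered field for $E_g$ is $-\tilde E$, so $Fg=-\tilde E^\infty$. For compactly supported $\psi\in H(\curl,\R^3)$ put
\[
  \ell(\psi)=\int_{\R^3}\big[\curl\tilde E\cdot\curl\psi-k^2\tilde E\cdot\psi\big]\dd x .
\]
If $\psi$ vanishes in $D$, its tangential trace on $\partial D$ is zero, and Green's formula in the exterior gives $\ell(\psi)=0$.

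On test functions, $\ell$ is the distribution $f=\curl\curl\tilde E-k^2\tilde E$, which is supported in $\partial D$. From $\div f=-k^2\div\tilde E$ we get $-(\Delta+k^2)\tilde E=f+k^{-2}\nabla\div f$. As $\tilde E$ is radiating, it follows that $\tilde E=(I+k^{-2}\nabla\div)\Phi*f$. Hence $p\cdot\tilde E^\infty(\hat x)=\ell(\chi\,p\,e^{-\ii k\hat x\cdot(\cdot)})$ whenever $p\cdot\hat x=0$. We take $p=\ol{g'(\hat x)}$ and integrate over $\Sp$. Since $E_{g'}=\tilde E'$ in $D$, this yields
\[
  (Fg,g')=-\ell\big(\chi\ol{E_{g'}}\big)=-\ell\big(\chi\ol{\tilde E'}\big).
\]
Inserting $\curl\tilde E=\ii k\tilde H$ and $\curl(\chi\ol{\tilde E'})=-\ii k\chi\ol{\tilde H'}+\nabla\chi\times\ol{\tilde E'}$, we arrive at the right-hand side of~\eqref{eq:T}.
\end{proof}

\begin{lemma}
\label{le:imag}
For all $U=(E,H)\in X$,
\begin{equation}
\label{eq:imag}
  \Im(TU,U)=\frac{k}{16\pi^2}\|\tilde E^\infty\|^2_{L^2_t(\Sp)} .
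\end{equation}
If this number is zero, then $\nu\times E=0$ on $\partial D$. Moreover, $F$ is normal.
\end{lemma}

\begin{proof}
The field $w=\Re(\ol{\tilde E}\times\tilde H)$ is divergence-free outside $\ol D$. Its flux through $\partial B_r$ is therefore the same for all $r\ge R$, and $r\to\infty$ shows that it equals $\|\tilde E^\infty\|^2/(16\pi^2)$. By~\eqref{eq:T} we have $\Im(TU,U)=-k\int\nabla\chi\cdot w\dd x$, and integration in polar coordinates gives~\eqref{eq:imag}. The second claim follows from Rellich's lemma.

Finally, Lemma~\ref{le:factor} and~\eqref{eq:imag} show that $F-F^*=\frac{\ii k}{8\pi^2}F^*F$. Thus $I+\frac{\ii k}{8\pi^2}F$ is an isometry. It has index zero, so it is unitary, and $F$ is normal.
\end{proof}

The fields $\tilde E$ and $\tilde H$ are coupled through the exterior problem. The next result shows that, modulo $\cS$, each of them is controlled by its own part inside $D$. As in~\cite{LN}, the comparison is made with an extension operator. We combine it with a quantitative form of the div-curl lemma of Murat and Tartar~\cite{Mu}.

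\begin{proposition}
\label{pr:decouple}
Let $Z$ be a Hilbert space and let $B:Z\to X$ be bounded.

(a) If $P_EB\in\cS$, then $\cE B\in\cS$.

(b) If $P_HB\in\cS$, then $\cM B\in\cS$.
\end{proposition}

\begin{proof}
For $u\in H(\curl,\R^3)$ and $w\in H(\div,\R^3)$, the Fourier transforms satisfy
\[
  (1+|\xi|^2)\,\hat u\cdot\ol{\hat w}
  =\hat u\cdot\ol{\hat w}+(\xi\times\hat u)\cdot\ol{(\xi\times\hat w)}+(\xi\cdot\hat u)\,\ol{(\xi\cdot\hat w)} .
\]
We divide by $1+|\xi|^2$, integrate, and apply the Cauchy--Schwarz inequality to get
\begin{equation}
\label{eq:divcurl}
  |(u,w)_{L^2}|\le\|u\|_{H(\curl)}\|w\|_{H^{-1}}+\|u\|_{H^{-1}}\|\div w\|_{L^2},
\end{equation}
with all norms taken over $\R^3$.

The Lipschitz domain $B_{2R}\setminus\ol D$ has a bounded linear extension operator from $H(\curl,B_{2R}\setminus\ol D)$ into $H(\curl,\R^3)$, see~\cite{HLZ}. Given $U=(E,H)\in X$, let $W$ be the extension of $\tilde H|_{B_{2R}\setminus\ol D}$, and set
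\[
  u_1=\eta\tilde E,\qquad w_1=\frac{\ii}{k}\,\eta\curl W,\qquad
  u_2=\eta W,\qquad w_2=\eta\tilde H .
\]
These fields depend linearly on $U$. By~\eqref{eq:tilde}, the norms $\|u_j\|_{H(\curl)}$ and $\|w_j\|_{H(\div)}$ are bounded by $C\|U\|$, and $u_j=w_j$ outside $\ol D$. Consequently,
\begin{align*}
  \|\cE U\|^2&=(u_1,w_1)_{L^2(\R^3)}+(E,E-w_1)_{L^2(D)},\\
  \|\cM U\|^2&=(u_2,w_2)_{L^2(\R^3)}+(H-u_2,H)_{L^2(D)}.
\end{align*}
All four fields are supported in $B_{2R}$. By Lemma~\ref{le:S}(a), the map $KU=(u_1,w_1,u_2,w_2)$ is therefore of class $\cS$ from $X$ into $H^{-1}(\R^3,\C^3)^4$. Now~\eqref{eq:divcurl} gives
\begin{align*}
  \|\cE U\|^2&\le C\|U\|\big(\|KU\|+\|P_EU\|\big),\\
  \|\cM U\|^2&\le C\|U\|\big(\|KU\|+\|P_HU\|\big).
\end{align*}
Both claims follow by inserting $U=Bz$ and applying Lemma~\ref{le:S}(b).
\end{proof}

\section{A Range Identity for $T$-Coercive Factorizations}
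\label{se:range}

This section is purely operator theoretic. We begin by splitting a perturbation of the identity into two factors, each of which can be moved past a given positive operator.

\begin{lemma}
\label{le:triangular}
Let $A$ be a compact, self-adjoint and injective operator on a Hilbert space $Y$ with $0\le A\le I$. Let $K\in\cS$ be such that $I+K$ is invertible on $Y$. Then there are isomorphisms $L_1,L_2,\hat L_1,\hat L_2$ of $Y$ with
\[
  I+K=L_1L_2^*,\qquad AL_1=\hat L_1A,\qquad AL_2=\hat L_2A .
\]
\end{lemma}

\begin{proof}
For an integer $m\ge1$, let $Q_0$ be the spectral projection of $A$ for $(2^{-m},1]$, and let $Q_j$, $j\ge1$, be the one for $(2^{-m-j},2^{-m-j+1}]$. Since $A$ is injective, $\sum_jQ_j=I$. Call a bounded operator $L$ lower triangular if $Q_iLQ_j=0$ for $i<j$. These are the operators that leave the ranges of all $\sum_{i\ge j}Q_i$ invariant, so they form a norm-closed algebra.

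\emph{Factorization.} Choose $p\in(1,\infty)$ such that $K$ lies in the Schatten class $\cS_p$. Let $\cP$ and $c_p\ge1$ be the triangular truncation and its bound from Theorem~\ref{th:matsaev}. The constant $c_p$ does not depend on $m$. As $m\to\infty$, the projection $Q_0$ tends strongly to $I$, so $K_0:=Q_0KQ_0$ tends to $K$ in $\cS_p$. We can thus fix $m$ such that $I+K_0$ is invertible and
\[
  K_1:=(I+K_0)^{-1}(K-K_0)\qquad\text{satisfies}\qquad c_p\|K_1\|_p\le\tfrac14 .
\]
Then $I+K=(I+K_0)(I+K_1)$, and $I+K_0$ commutes with every $Q_j$. By the contraction principle, the equation
\[
  M=-\cP(K_1+K_1M)
\]
has a solution $M\in\cS_p$ with $\|M\|_p\le1/3$. Its adjoint $M^*$ is lower triangular. Furthermore, $(I+K_1)(I+M)=I+M'$, where
\[
  M'=K_1+K_1M+M=(K_1+K_1M)-\cP(K_1+K_1M)
\]
is lower triangular and $\|M'\|\le\frac14+\frac1{12}+\frac13<1$. We set
\[
  L_1=(I+K_0)(I+M'),\qquad L_2=(I+M^*)^{-1}.
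\]
Then $I+K=L_1L_2^*$. Neumann series show that $L_1$, $L_2$ and their inverses are lower triangular.

\emph{Commutation.} Let $A_0=\sum_j2^{-j}Q_j$. Then $A=WA_0$, where $W$ is a function of $A$ with $2^{-m}\le W\le I$. For a lower triangular $L$, the subdiagonals $L^{(n)}=\sum_jQ_{j+n}LQ_j$ satisfy $\|L^{(n)}\|\le\|L\|$. Hence
\[
  L':=\sum_{n\ge0}2^{-n}L^{(n)}
\]
is bounded. Both $Q_iA_0LQ_j$ and $Q_iL'A_0Q_j$ equal $2^{-i}Q_iLQ_j$, so $A_0L=L'A_0$. Thus $\hat L:=WL'W^{-1}$ satisfies $AL=\hat LA$. If $L^{-1}$ is lower triangular too, then the operator constructed in this way from $L^{-1}$ is a two-sided inverse of $\hat L$, because $A$ has dense range. This applies to $L_1$ and $L_2$.
\end{proof}

\begin{theorem}
\label{th:range}
Let $B:Z\to Y$ be a compact injective operator with dense range between Hilbert spaces, let $T_0:Y\to Y$ be bounded and injective, and put $G=B^*T_0B$. Suppose that there are isomorphisms $J$ of $Z$ and $\cJ$ of $Y$ such that
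\begin{equation}
\label{eq:hyp}
  BJ=\cJ B\qquad\text{and}\qquad T_0\cJ=S+K,
\end{equation}
where $S$ is self-adjoint and coercive and $K\in\cS$. Then
\[
  (GG^*)^{1/2}\asymp B^*B\qquad\text{and}\qquad \Rg\big((GG^*)^{1/4}\big)=\Rg(B^*).
\]
\end{theorem}

\begin{proof}
The square root is operator monotone, so it preserves the relation $\asymp$. We have $GJ=B^*(S+K)B$ and $(GJ)(GJ)^*\asymp GG^*$. We may therefore replace $G$ by $GJ$. Replacing $B$ by $S^{1/2}B$ and $K$ by $S^{-1/2}KS^{-1/2}$, we may also assume $S=I$, since $B^*SB\asymp B^*B$. After a scaling, $\|B\|\le1$. The operator $I+K$ is injective, hence invertible.

Write $B=AV$ with $A=(BB^*)^{1/2}$. Here $A$ is injective and $V:Z\to Y$ is unitary, because $B$ is injective with dense range. Then $B^*B=V^*A^2V$ and $G=V^*G_0V$, where, by Lemma~\ref{le:triangular},
\[
  G_0=A(I+K)A=(AL_1)(AL_2)^*=\hat L_1A^2\hat L_2^* .
\]
Since $\hat L_2^*\hat L_2\asymp I\asymp\hat L_1^*\hat L_1$, we obtain
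\[
  G_0G_0^*=\hat L_1A^2\hat L_2^*\hat L_2A^2\hat L_1^*
  \asymp\big(\hat L_1A^2\hat L_1^*\big)^2=\big(AL_1L_1^*A\big)^2 .
\]
Taking square roots gives $(G_0G_0^*)^{1/2}\asymp AL_1L_1^*A\asymp A^2$, which is the first claim. The second follows from Douglas' lemma~\cite{Do}, by which $PP^*\asymp QQ^*$ implies $\Rg(P)=\Rg(Q)$.
\end{proof}

\begin{remark}
For a coercive $T_0$, the conclusion is a form of Kato's square root property for $G^{-1}$. That property fails for general coercive forms~\cite{Mc}, which is why we keep track of a self-adjoint principal part and of the singular values of the remainder.
\end{remark}

\section{G\r{a}rding Inequalities for Star-Shaped Obstacles}
\label{se:star}

Suppose now that $D$ is star-shaped with respect to a ball. We place the origin at the center of that ball, so that for some $\rho>0$
\begin{equation}
\label{eq:star}
  tD+(1-t)B_\rho\subset D\qquad\text{for }0\le t\le1 .
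\end{equation}
Every $g\in L^2_t(\Sp)$ has an orthogonal decomposition
\[
  g=g_\el+g_\ma,\qquad g_\el=\nabla_Sa,\quad g_\ma=d\times\nabla_Sb,
\]
where $\nabla_S$ is the surface gradient and $a,b\in H^1(\Sp)$ have mean zero. The two parts generate the electric and the magnetic multipoles. Our sign operator is the unitary involution
\[
  Jg:=g_\el-g_\ma .
\]
The following lemma shows that the magnetic field of $g_\el$ and the electric field of $g_\ma$ are of lower order in $D$. Its proof uses the classical Debye potentials, see~\cite{Wi}.

\begin{lemma}
\label{le:debye}
Under assumption~\eqref{eq:star} there is $C>0$ such that, for all $g\in L^2_t(\Sp)$,
\[
  \|H_{g_\el}\|_{H^{1/2}(D)}\le C\|E_g\|_{L^2(D)},\qquad
  \|E_{g_\ma}\|_{H^{1/2}(D)}\le C\|H_g\|_{L^2(D)} .
\]
\end{lemma}

\begin{proof}
We have $(d\times g)_\el=d\times g_\ma$, $H_{d\times g_\ma}=-E_{g_\ma}$ and $E_{d\times g}=H_g$. The second estimate is therefore the first one for $d\times g$. By density we may assume that $a$ and $b$ are smooth.

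Let $v=v_a$ and $f(x)=\ii k\,x\cdot E_g(x)$. Both are entire solutions of the Helmholtz equation, the latter because $\div E_g=0$. Both vanish at the origin, the former because $a$ has mean zero. Integration by parts on $\Sp$ gives
\begin{equation}
\label{eq:Hge}
  H_{g_\el}(x)=\int_{\Sp}d\times\nabla_Sa\;e^{\ii kx\cdot d}\dd s(d)=x\times\nabla v(x)
\end{equation}
and
\[
  f(x)=\int_{\Sp}g\cdot\nabla_Se^{\ii kx\cdot d}\dd s(d)
  =-\int_{\Sp}a\,\Delta_Se^{\ii kx\cdot d}\dd s(d).
\]
On the function $e^{\ii kr\hat x\cdot d}$, the Laplace--Beltrami operator $\Delta_S$ acts in the same way in $d$ and in $\hat x$. Thus $f(r\hat x)=-\Delta_Sv(r\hat x)$, and the Helmholtz equation for $v$ becomes
\[
  (\partial_r^2+k^2)\big[r\,v(r\hat x)\big]=\frac{f(r\hat x)}{r} .
\]
The function in brackets has zero Cauchy data at $r=0$. Variation of constants yields, with $j_0(s)=\sin(s)/s$,
\begin{equation}
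\label{eq:volterra}
  v(x)=\int_0^1\frac{1-t}{t}\,j_0\big(k(1-t)|x|\big)\,f(tx)\dd t .
\end{equation}
The factor $j_0(k(1-t)|x|)$ is smooth in $(t,x)$. Multiplication by it is bounded on $H^{3/2}(D)$, uniformly in $t$.

By~\eqref{eq:star}, the set $tD$ has distance at least $(1-t)\rho$ from $\partial D$. For $1/2\le t<1$, Caccioppoli's inequality, applied to $f$ and to its first derivatives, gives
\[
  \|f(t\,\cdot)\|_{H^m(D)}\le C(1-t)^{-m}\|f\|_{L^2(D)},\qquad m=1,2 .
\]
By interpolation the same bound holds for $m=3/2$. For $0<t\le1/2$ we have $tD\subset\frac12D$. On $\frac12D$, interior estimates bound $f$ and its derivatives up to order two pointwise by $C\|f\|_{L^2(D)}$. Since $f(0)=0$ and $\frac12D$ is star-shaped, it follows that $\|f(t\,\cdot)\|_{H^2(D)}\le Ct\|f\|_{L^2(D)}$. We insert both bounds into~\eqref{eq:volterra} and find
\[
  \|v\|_{H^{3/2}(D)}\le C\Big(1+\int_{1/2}^1(1-t)^{-1/2}\dd t\Big)\|f\|_{L^2(D)}\le C\|E_g\|_{L^2(D)} .
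\]
Together with~\eqref{eq:Hge}, this proves the first estimate.
\end{proof}

Let $X_0$ be the closure of $\Rg(\cH)$ in $X$, let $\iota:X_0\to X$ be the inclusion, and put $T_0=\iota^*T\iota$. From now on we regard $\cH$ as an operator into $X_0$. This changes neither $\cH^*\cH$ nor $\Rg(\cH^*)$, and $F=\cH^*T_0\cH$.

\begin{theorem}
\label{th:gardingstar}
Under assumption~\eqref{eq:star} there is a bounded involution $\cJ$ of $X_0$ with $\cH J=\cJ\cH$ and
\[
  T_0\cJ=S+K,\qquad S=S^*\ge k^2I,\qquad K\in\cS .
\]
In particular, $\Re(T_0\cJ U,U)\ge k^2\|U\|^2+\Re(KU,U)$ for all $U\in X_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:debye}, the maps
\begin{align*}
  \Pi_\el&:\ \cH g\mapsto\cH g_\el=(E_g-E_{g_\ma},\,H_{g_\el}),\\
  \Pi_\ma&:\ \cH g\mapsto\cH g_\ma=(E_{g_\ma},\,H_g-H_{g_\el})
\end{align*}
extend to bounded projections on $X_0$ with $\Pi_\el+\Pi_\ma=I$. Hence $\cJ:=\Pi_\el-\Pi_\ma$ is a bounded involution with $\cH J=\cJ\cH$.

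The same lemma shows that $P_H\iota\Pi_\el$ and $P_E\iota\Pi_\ma$ are bounded into $H^{1/2}(D,\C^3)$, so they are of class $\cS$ as maps into $L^2(D,\C^3)$. By Proposition~\ref{pr:decouple}, the operators $\cM\iota\Pi_\el$ and $\cE\iota\Pi_\ma$ belong to $\cS$. Now
\[
  \cE\iota\cJ=\cE\iota-2\cE\iota\Pi_\ma,\qquad
  \cM\iota\cJ=-\cM\iota+2\cM\iota\Pi_\el ,
\]
and~\eqref{eq:principal} gives the claim with $S=k^2\iota^*(\cE^*\cE+\cM^*\cM)\iota$.
\end{proof}

This inequality leads to Kirsch's criterion in its original form.

\begin{theorem}
\label{th:star}
Let $D$ be star-shaped with respect to some ball, and suppose that $k$ is not a Maxwell eigenvalue. Then $(F^*F)^{1/2}\asymp\cH^*\cH$. The operator $F$ has an orthonormal basis of eigenfunctions $g_n$ with eigenvalues $\lambda_n\ne0$, and for all $z\in\R^3$ and $p\in\C^3\setminus\{0\}$,
\[
  z\in D
  \iff \phi_{z,p}\in\Rg\big((F^*F)^{1/4}\big)
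  \iff \sum_n\frac{|(\phi_{z,p},g_n)|^2}{|\lambda_n|}<\infty .
\]
\end{theorem}

\begin{proof}
A translation of $D$ and $z$ by $x_0$ multiplies $\mathbb E(\hat x,d)$ by $e^{\ii k(d-\hat x)\cdot x_0}$ and $\phi_{z,p}$ by $e^{-\ii k\hat x\cdot x_0}$. It conjugates $F$ and $\cH^*\cH$ by the same unitary multiplication operator. All assertions are thus invariant under translations, and we may assume~\eqref{eq:star}.

If $T_0U=0$ for some $U=(E,H)\in X_0$, then $\Im(TU,U)=0$, so $\nu\times E=0$ by Lemma~\ref{le:imag}. As $k$ is not a Maxwell eigenvalue, $U=0$. By Theorem~\ref{th:gardingstar}, we can apply Theorem~\ref{th:range} with $B=\cH$ and $G=F$. Since $F$ is normal, we obtain $(F^*F)^{1/2}\asymp\cH^*\cH$ and $\Rg((F^*F)^{1/4})=\Rg(\cH^*)$. In particular, $F$ is injective. The first equivalence now follows from Lemma~\ref{le:points}(a), and the second is Picard's criterion.
\end{proof}

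Note that the center of the ball enters only the proof. It need not be known in order to evaluate the criterion.

\section{G\r{a}rding Inequalities for General Lipschitz Obstacles}
\label{se:general}

We now drop assumption~\eqref{eq:star}. In place of one sign operator we use two families of incident fields, generated by electric and by magnetic Hertz potentials. The electric energy dominates on the first family and the magnetic energy on the second. Summing over the three directions of the Hertz vector produces a full $H^2$-norm.

Functions in $L^2(\Sigma)$ are extended by zero to $\Sp$. Let $Y$ be the closure of $\{v_\varphi|_D:\varphi\in L^2(\Sigma)\}$ in $H^2(D)$. Its elements solve the Helmholtz equation in $D$, and
\[
  \cV:L^2(\Sigma)\to Y,\qquad \cV\varphi=v_\varphi|_D,
\]
is compact and injective with dense range. For $v\in Y$ and $j=1,2,3$ we set
\[
  E_jv=v\,e_j+k^{-2}\nabla\partial_jv,\qquad H_jv=(\ii k)^{-1}\nabla v\times e_j .
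\]
The pairs $U^\el_jv:=(E_jv,H_jv)$ and $U^\ma_jv:=(H_jv,-E_jv)$ solve~\eqref{eq:maxwell} in $D$, so $U^\el_j$ and $U^\ma_j$ are bounded operators from $Y$ into $X$. Define
\[
  T_\el=\sum_{j=1}^3(U_j^\el)^*\,T\,U_j^\el,\qquad
  T_\ma=\sum_{j=1}^3(U_j^\ma)^*\,T\,U_j^\ma .
\]

\begin{lemma}
\label{le:scalar}
We have $N_\el=\cV^*T_\el\cV$, $N_\ma=\cV^*T_\ma\cV$ and $N=\cV^*(T_\el-T_\ma^*)\cV$.
\end{lemma}

\begin{proof}
Define $R^\el_j,R^\ma_j:L^2(\Sigma)\to L^2_t(\Sp)$ by
\[
  R_j^\el\varphi=(e_j-d_jd)\varphi,\qquad R_j^\ma\varphi=(d\times e_j)\varphi .
\]
Their adjoints map a tangential field $f$ to $e_j\cdot f|_\Sigma$ and to $(\hat x\times e_j)\cdot f|_\Sigma$. Since $\mathbb E(\hat x,d)d=0$, it follows that
\[
  N_\el=\sum_j(R_j^\el)^*FR_j^\el,\qquad N_\ma=\sum_j(R_j^\ma)^*FR_j^\ma .
\]
Differentiation under the integral sign shows $\cH R_j^\el=U_j^\el\cV$ and $\cH R_j^\ma=U_j^\ma\cV$. The claim follows from Lemma~\ref{le:factor} and~\eqref{eq:N}.
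\end{proof}

\begin{theorem}
\label{th:gardinggeneral}
There are self-adjoint coercive operators $S_\el,S_\ma$ on $Y$ and operators $K_\el,K_\ma\in\cS$ such that
\[
  T_\el=S_\el+K_\el,\qquad -T_\ma=S_\ma+K_\ma .
\]
In particular, $T_\el$ and $-T_\ma$ satisfy G\r{a}rding inequalities in the norm of $H^2(D)$.
\end{theorem}

\begin{proof}
The operator $H_j=P_HU_j^\el=P_EU_j^\ma$ is bounded from $Y$ into $H^1(D,\C^3)$, hence of class $\cS$ as a map into $L^2(D,\C^3)$. By Proposition~\ref{pr:decouple}, $\cM U_j^\el$ and $\cE U_j^\ma$ belong to $\cS$. Therefore~\eqref{eq:principal} gives the two decompositions with
\[
  S_\el=k^2\sum_j(\cE U_j^\el)^*\cE U_j^\el,\qquad
  S_\ma=k^2\sum_j(\cM U_j^\ma)^*\cM U_j^\ma .
\]
It also shows that $(S_\el v,v)$ and $(S_\ma v,v)$ are both at least $k^2\sum_j\|E_jv\|^2_{L^2(D)}$. Let $|\nabla^2v|$ be the Frobenius norm of the Hessian. Using $\Delta v=-k^2v$, we compute
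\[
  \sum_{j=1}^3|E_jv|^2=3|v|^2+2k^{-2}\Re(\ol v\,\Delta v)+k^{-4}|\nabla^2v|^2
  =|v|^2+k^{-4}|\nabla^2v|^2 .
\]
On a bounded Lipschitz set, the integral of the right-hand side is equivalent to $\|v\|_{H^2(D)}^2$.
\end{proof}

Interior eigenvalues usually enter the factorization method through the kernel of the middle operator. Here an element of the kernel has to satisfy several boundary conditions at once, and these are overdetermined.

\begin{lemma}
\label{le:injective}
Let $k>0$ be arbitrary.

(a) The operator $T_\el-T_\ma^*$ is injective.

(b) If no component of $D$ is a ball, then $T_\el$ is injective.
\end{lemma}

\begin{proof}
In both cases it suffices to show that, for $v$ in the kernel, the traces of $v$ and $\nabla v$ on $\partial D$ vanish. The extension of $v$ by zero is then a compactly supported $H^2$-solution of the Helmholtz equation in $\R^3$, so $v=0$.

(a) If $(T_\el-T_\ma^*)v=0$, then $\Im(T_\el v,v)+\Im(T_\ma v,v)=0$. By Lemma~\ref{le:imag} this is a sum of six nonnegative terms, and hence
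\[
  \nu\times E_jv=0\quad\text{and}\quad\nu\times H_jv=0\qquad\text{on }\partial D,\quad j=1,2,3 .
\]
As $\nabla v\in H^1(D,\C^3)$, the second condition holds almost everywhere on $\partial D$ and reads $\nu_j\nabla v=(\nu\cdot\nabla v)e_j$. The matrix $\nabla v\,\nu^\top$ has rank at most one and is thus a multiple of the identity only if it is zero. Hence $\partial_jv\in H_0^1(D)$, which implies $\nu\times\nabla\partial_jv=0$. The first condition now reduces to $v\,\nu\times e_j=0$ for all $j$, so $v=0$ on $\partial D$.

(b) If $T_\el v=0$, we obtain in the same way that $\nu\times E_jv=0$ for all $j$. The curl of a field with zero tangential trace has zero normal trace. Thus $\nu\cdot(\nabla v\times e_j)=0$ for all $j$, that is, $\nu\times\nabla v=0$ on $\partial D$.

Let $\Gamma$ be a connected component of $\partial D$. We use the standard fact that a function $w\in H^1(D)$ with $\nu\times\nabla w=0$ on $\Gamma$ has a constant trace on $\Gamma$. First, it gives $v=c$ on $\Gamma$ for some $c\in\C$. Then
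\[
  \nu\times\nabla(\partial_jv+k^2c\,x_j)=k^2\,\nu\times E_jv=0\qquad\text{on }\Gamma,
\]
so $\nabla v=b-k^2c\,x$ on $\Gamma$ for some $b\in\C^3$. The polynomial $q(x)=b\cdot x-k^2c|x|^2/2$ therefore satisfies $\nu\times\nabla q=\nu\times\nabla v=0$ on $\Gamma$, and it is constant there.

Suppose that $(b,c)\ne(0,0)$. Then $\Re q$ or $\Im q$ is not constant on $\R^3$, so $\Gamma$ lies in a plane or in a sphere. Being a compact surface without boundary, $\Gamma$ is open and closed in that plane or sphere, and so it is a whole sphere. The connected exterior of $D$ does not meet the enclosed ball, which is consequently a component of $D$. This was excluded. Hence $b=0$ and $c=0$ for every $\Gamma$.
\end{proof}

We can now characterize an arbitrary perfect conductor.

\begin{theorem}
\label{th:general}
Let $D\subset\R^3$ be a nonempty bounded Lipschitz open set with connected exterior, let $k>0$, and let $\Sigma\subset\Sp$ be nonempty and relatively open. Then the operator $N$ from~\eqref{eq:N} satisfies $(N^*N)^{1/2}\asymp\cV^*\cV$. If $\psi_n$ is an orthonormal basis of eigenfunctions of $(N^*N)^{1/2}$, with eigenvalues $\sigma_n>0$, then for all $z\in\R^3$
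\[
  z\in\ol D
  \iff \phi_z|_\Sigma\in\Rg\big((N^*N)^{1/4}\big)
  \iff \sum_n\frac{|(\phi_z,\psi_n)_{L^2(\Sigma)}|^2}{\sigma_n}<\infty .
\]
If no component of $D$ is a ball, the same statements hold with $N_\el$ in place of $N$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:gardinggeneral},
\[
  T_\el-T_\ma^*=(S_\el+S_\ma)+(K_\el+K_\ma^*)
\]
is the sum of a self-adjoint coercive operator and an operator in $\cS$. It is injective by Lemma~\ref{le:injective}(a), hence invertible. Its adjoint has the same properties. In view of Lemma~\ref{le:scalar}, Theorem~\ref{th:range} applies to $G=N^*$ with $B=\cV$, $J=I$ and $\cJ=I$. It gives $(N^*N)^{1/2}\asymp\cV^*\cV$ and $\Rg((N^*N)^{1/4})=\Rg(\cV^*)$. In particular, $N$ is injective. The equivalences follow from Lemma~\ref{le:points}(b) and Picard's criterion. For $N_\el$ the argument is the same, with $T_\el=S_\el+K_\el$ and Lemma~\ref{le:injective}(b).
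\end{proof}

\begin{remark}
(a) A Lipschitz open set is the interior of its closure, so the criterion determines $D$.

(b) Balls have to be excluded in the statement on $N_\el$. Let $\Sigma=\Sp$ and $D=B_r$, where the spherical Bessel functions satisfy $j_1(kr)=kr\,j_0(kr)$. For $v(x)=j_0(k|x|)$ one finds $\nu\times E_jv=\big(j_0(kr)-j_1(kr)/(kr)\big)\,\nu\times e_j=0$ on $\partial D$. These fields do not scatter, so the constant function $\phi_0$ lies in the kernel of $N_\el$, and the test rejects the center of the ball. The term $N_\ma^*$ in~\eqref{eq:N} removes this exception.
\end{remark}

\appendix

\section{Operators with Polynomially Decaying Singular Values}
\label{se:schatten}

The class $\cS$ is the union of the Schatten classes $\cS_p$, $1<p<\infty$, whose norms are $\|K\|_p=(\sum_ns_n(K)^p)^{1/p}$. It is closed under sums, adjoints and composition with bounded operators.

\begin{lemma}
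\label{le:S}
(a) Let $O\subset\R^3$ be a bounded Lipschitz open set and $s>0$. The embedding $H^s(O)\to L^2(O)$ and the extension by zero $L^2(O)\to H^{-1}(\R^3)$ belong to $\cS$.

(b) Let $B$ and $K_1,K_2\in\cS$ be bounded operators from one Hilbert space $Z$ into Hilbert spaces. If $\|Bz\|^2\le C\|z\|(\|K_1z\|+\|K_2z\|)$ for all $z\in Z$, then $B\in\cS$.
\end{lemma}

\begin{proof}
(a) The first map factors through the corresponding embedding on a large torus, whose singular values are $O(n^{-s/3})$ by Fourier series. The second is the dual of the restriction $H^1(\R^3)\to L^2(O)$.

(b) The operator $K=(K_1,K_2)$ belongs to $\cS$. On a subspace of codimension at most $n-1$ we have $\|Kz\|\le s_n(K)\|z\|$, and hence $\|Bz\|^2\le2Cs_n(K)\|z\|^2$. By the min-max principle, $B$ is compact with $s_n(B)^2\le2Cs_n(K)$.
\end{proof}

Section~\ref{se:range} relies on the following theorem of Matsaev, see~\cite[Chapter~III]{GK}.

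\begin{theorem}
\label{th:matsaev}
For each $p\in(1,\infty)$ there is $c_p\ge1$ with the following property. If $Q_0,Q_1,\dots$ are mutually orthogonal self-adjoint projections with sum $I$, then $\cP(K)=\sum_{i<j}Q_iKQ_j$ defines a projection on $\cS_p$ with $\|\cP(K)\|_p\le c_p\|K\|_p$.
\end{theorem}

\section{Point Sources and Adjoint Herglotz Operators}
\label{se:points}

The link between the two Herglotz operators and the obstacle is the usual singularity argument of sampling methods, compare~\cite{KG}. We give it for the spaces used here.

\begin{lemma}
\label{le:points}
Let $z\in\R^3$ and $p\in\C^3\setminus\{0\}$.

(a) We have $\phi_{z,p}\in\Rg(\cH^*)$ if and only if $z\in D$.

(b) We have $\phi_z|_\Sigma\in\Rg(\cV^*)$ if and only if $z\in\ol D$.
\end{lemma}

\begin{proof}
(a) For $z\in D$, interior estimates give $|(g,\phi_{z,p})|=|\ol p\cdot E_g(z)|\le C\|\cH g\|$. By the Riesz theorem, $\phi_{z,p}\in\Rg(\cH^*)$.

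Conversely, let $\phi_{z,p}=\cH^*(f_1,f_2)$, and extend $f_1,f_2\in L^2(D,\C^3)$ by zero. The function $\cH^*(f_1,f_2)$ is the far field of
\[
  w=(I+k^{-2}\nabla\div)\Phi*f_1-(\ii k)^{-1}\curl\Phi*f_2 .
\]
This field is locally square integrable in $\R^3$, because $\Phi*f_1$ and $\Phi*f_2$ are locally in $H^2$. On the other hand, $\phi_{z,p}$ is the far field of the dipole $w_z=(I+k^{-2}\nabla\div)\big(p\,\Phi(\cdot-z)\big)$. By Rellich's lemma, $w=w_z$ in the connected set $\R^3\setminus(\ol D\cup\{z\})$. The leading term of $w_z(z+r\omega)$, $\omega\in\Sp$, is $(3(p\cdot\omega)\omega-p)/(4\pi k^2r^3)$, and $|3(p\cdot\omega)\omega-p|\ge|p|$. If $z\notin D$, the exterior of $\ol D$ contains a truncated open cone with vertex $z$. On this cone $w_z$ is not square integrable, a contradiction.

(b) For $z\in\ol D$, the embedding $H^2(D)\subset C(\ol D)$ gives $|(\varphi,\phi_z)|=|v_\varphi(z)|\le C\|\cV\varphi\|$, so $\phi_z|_\Sigma\in\Rg(\cV^*)$.

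Conversely, let $\phi_z|_\Sigma=\cV^*w$. Then $f:\psi\mapsto(\psi,w)_{H^2(D)}$ is a distribution supported in $\ol D$, and $f-\delta_z$ annihilates the plane waves $e^{\ii kx\cdot d}$ for all $d\in\Sigma$. By analyticity it does so for all $d\in\Sp$. Hence $\Phi*f$ and $\Phi(\cdot-z)$ have the same far field and agree in $\R^3\setminus(\ol D\cup\{z\})$. If $z\notin\ol D$, the first function is smooth near $z$ and the second is unbounded there, which is impossible.
\end{proof}

\end{document}
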